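\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\fit}{Fit}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The number of invariable generators of a soluble group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a group is an invariable generating set if it still generates when its elements are replaced by arbitrary conjugates. We prove that, for $2\le d\le\log n$, the largest number of invariable generators needed by a $d$-generated soluble group of order at most $n$ is, up to absolute constants,
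$d\log\log n/(\sqrt{\log\log n}+\log d)$.
This order of magnitude is attained by $\{p,q\}$-groups for any two primes $p\ne q$, so the free pro-$\{p,q\}$ group of rank $d\ge2$ has no finite invariable generating set. We also show that the abstract free soluble group of rank $d\ge 2$ and derived length at least $3$ has no finite invariable generating set, which answers a question of Kantor, Lubotzky and Shalev.
\end{abstract}

\maketitle

\section{Introduction}

A subset $X$ of a group $G$ \emph{invariably generates} $G$ if every subgroup that meets the conjugacy class of each $x\in X$ is equal to $G$. The notion is due to Dixon \cite{dixon}. One calls $G$ IG if such an $X$ exists, and FIG if a finite one exists; $d_I(G)$ is the least size of $X$. For profinite groups only closed subgroups are considered. All logarithms are to base $2$.

Kantor, Lubotzky and Shalev proved that $d_I(G)\le\log|G|$ for a finite group $G$ \cite{ig}. In \cite[Section 5]{ig-infinite} they asked whether finite generation implies FIG for soluble groups, for prosoluble groups, and for soluble profinite groups. Detomi and Lucchini \cite{DL} settled the last two problems. They showed that a free prosoluble group of rank $d\ge2$ is not FIG, whereas $d_I=l(d-1)+1$ for the free soluble profinite group of rank $d$ and derived length $l$. Lucchini \cite{iterated} later proved that no infinitely iterated regular wreath product of groups of prime order is FIG. The finitely generated non-FIG groups of both papers involve infinitely many primes. Our first result is that two primes are enough.

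\begin{thm}\label{main}
Let $\mathcal C$ be a class of finite groups closed under subgroups, quotients and extensions, and let $d\ge2$. The free pro-$\mathcal C$ group of rank $d$ is FIG if and only if $\mathcal C$ consists of $p$-groups for a single prime $p$.
\end{thm}

The theorem of Detomi and Lucchini says that $d_I$ is unbounded on $d$-generated finite soluble groups, and one would like to know how fast it grows. For a set of primes $\pi$, let $f_\pi(d,n)$ be the maximum of $d_I(G)$ over the soluble $\pi$-groups of order at most $n$ that can be generated by $d$ elements. We may assume that $d\le\log n$. Each step of the construction in \cite{DL} is a regular wreath product, so for fixed $d$ it gives a lower bound growing only like the iterated logarithm $\log^*n$. In the other direction, their bound in terms of the derived length, applied to $G/\frat(G)$, gives $O(d\log\log n)$. Other upper bounds, in terms of chief factors and of the rank, appear in \cite{PCIG} and \cite{DLM}. We determine the order of magnitude, uniformly in both variables.

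\begin{thm}\label{growth}
There is an absolute constant $C$ and, for each set $\pi$ of at least two primes, a constant $c_\pi>0$, such that
\[
c_\pi\,\frac{d\log\log n}{\sqrt{\log\log n}+\log d}\ \le\ f_\pi(d,n)\ \le\ C\,\frac{d\log\log n}{\sqrt{\log\log n}+\log d}
\]
whenever $d\ge2$ and $n\ge\max(2^d,\min\pi)$.
\end{thm}

In particular, every $2$-generated soluble group of order at most $n$ is invariably generated by $O(\sqrt{\log\log n})$ elements, and this is best possible. We do not determine the optimal constants.

The remaining problem from \cite{ig-infinite}, on abstract soluble groups, is recorded as open in \cite{CT}. It has a negative answer.

\begin{thm}\label{abstract}
The free soluble group of finite rank $d\ge2$ and derived length $l$ is FIG if and only if $l\le2$.
\end{thm}

The profinite completion of this group is FIG for every $l$, by \cite{DL}, so the obstruction cannot be seen in finite quotients. Soluble groups are IG \cite{wieg}. Thus Theorem \ref{abstract} also gives natural examples of finitely generated groups that are IG but not FIG; the first examples were constructed in \cite{GL,min}.

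\section{Preliminaries}

We use left modules. Except in Section \ref{last}, an irreducible $G$-module means a finite irreducible $\FF_pG$-module for some prime $p$. For such a module $V$ we put $E_V=\End_G(V)$ and $r_G(V)=\dim_{E_V}V$. The Fitting height of $G$ is denoted by $h(G)$. The constants implied by $O(\cdot)$ are absolute.

A cocycle $\delta:G\to V$, that is, a map with $\delta(gh)=\delta(g)+g\delta(h)$, defines the affine action $v\mapsto gv+\delta(g)$. In this action $x$ has a fixed point if and only if $\delta(x)\in(x-1)V$, and $G$ has a fixed point if and only if $\delta$ is inner. If a normal subgroup $N$ centralizes $V$, then $\delta|_N$ is a $G$-homomorphism that depends only on the class of $\delta$ in $H^1(G,V)$. It is zero exactly when $\delta$ comes from $G/N$.

\begin{lemma}\label{basic}
Let $G$ be a finite soluble group.
\begin{enumerate}
\item If $V$ is irreducible and $\delta:G\to V$ is not inner, then $\delta(C_G(V))=V$. So the affine action is transitive and induces the group $V\rtimes G/C_G(V)$.
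\item Let $N\trianglelefteq G$ centralize the pairwise non-isomorphic irreducible modules $V_1,\dots,V_s$. For each $i$, let $\delta_{i1},\dots,\delta_{iu_i}:G\to V_i$ be cocycles whose restrictions to $N$ are $E_{V_i}$-independent. Then $(\delta_{ij}):N\to\bigoplus_iV_i^{u_i}$ is surjective.
\item A chief series of $G$ has at least $\dim_{E_V}H^1(G,V)$ factors isomorphic to the irreducible module $V$. Hence $\sum_V\dim_{E_V}H^1(G,V)\log|V|\le\log|G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a result of Gasch\"utz (see \cite[Lemma 1]{st}), $H^1(G/C_G(V),V)=0$. This gives (1). In (2) the image is a submodule. If it were proper, it would be annihilated by a non-zero $E_{V_i}$-linear combination of the coordinates belonging to some $V_i$, contrary to independence. For (3), apply (1) and (2) with $N=C_G(V)$.
\end{proof}

For $X\subseteq G$ define the $E_V$-space
\[
K_X(V)=\{[\delta]\in H^1(G,V)\mid \delta(x)\in(x-1)V\text{ for all }x\in X\},
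\]
and let $u_X(V)$ be its dimension. The next statement is a cohomological form of the criterion of Detomi and Lucchini \cite[Section 2]{PCIG}.

\begin{prop}\label{crit}
A subset $X$ of a finite soluble group $G$ invariably generates $G$ if and only if $K_X(V)=0$ for every irreducible module $V$.
\end{prop}

\begin{proof}
A non-zero class in $K_X(V)$ gives a transitive action on $V$ in which each $x\in X$ has a fixed point, so $X$ does not invariably generate. Conversely, if $X$ does not invariably generate, then each $x\in X$ has a fixed point on the cosets of some maximal subgroup. A primitive action of a soluble group is the affine action of a non-inner cocycle with values in an irreducible module $V$, so $K_X(V)\ne0$.
\end{proof}

Section \ref{upper} also uses the following classical results.

\begin{prop}\label{classical}
\mbox{}
\begin{enumerate}
\item \textup{(P\'alfy \cite{palfy}, Wolf \cite{wolf})} If $H$ is a soluble irreducible linear group on a finite vector space $V$, then $|H|\le|V|^3$.
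\item \textup{(See \cite{newman})} A soluble linear group of degree $e$ has derived length, and hence Fitting height, $O(\log(2e))$.
\item \textup{(Suprunenko \cite[\S\S19--20]{sup})} A primitive maximal soluble subgroup $L$ of $\GL_e(p)$ has normal subgroups $Z\le A\le C$ such that $Z$ is cyclic, $|L:C|\le e$, $|A:Z|\le e^2$, and $C/A$ acts faithfully on $A/Z$. In particular $|L:Z|\le e^{3+4\log e}$.
\item \textup{(Thompson, see \cite[Theorem 5.3.11]{gor})} A finite $q$-group has a characteristic subgroup of class at most $2$ on which each non-trivial automorphism of order prime to $q$ acts non-trivially.
\end{enumerate}
\end{prop}

\section{Proof of Theorem \ref{main}}

We prove a quantitative statement, which will also give the lower bound in Theorem \ref{growth}.

\begin{thm}\label{lower}
Let $p\ne q$ be primes. There is a constant $c=c(p,q)\ge1$ such that, for all $d\ge2$ and $l\ge1$, some $d$-generated finite soluble $\{p,q\}$-group $G$ satisfies
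\[
d_I(G)\ge\frac{(d-1)l}{16}\qquad\text{and}\qquad\log\log|G|\le c\,l(l+\log d).
\]
\end{thm}

As in \cite{DL}, we shall count cycles of the generators. Instead of a tower of regular actions, we use a branching family of actions, each of which covers its predecessor with degree $p$ or $q$.

Let $F$ be the abstract free group of rank $d$, and let $m=\max(p,q)$. Suppose that $\Omega$ is a finite transitive $F$-set with kernel $N$, and that $F/N$ is a soluble $\{p,q\}$-group. Let $r\in\{p,q\}$, and let $W$ be a submodule of the module $\FF_r^\Omega$ of functions on $\Omega$. The cocycles $F\to W$ form a space $Z\cong W^d$. Call $\delta\in Z$ \emph{full} if $\delta(N)=W$. We call $(\Omega,W)$ an \emph{$r$-stage} if:
\begin{itemize}
\item[(i)] $W$ is semisimple, is a direct summand of $\FF_r^\Omega$, and $\dim W\ge|\Omega|/2$;
\item[(ii)] the evaluations at the points of $\Omega$ are pairwise distinct non-zero functionals on $W$;
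\item[(iii)] at least $7/8$ of the elements of $Z$ are full.
\end{itemize}

Two observations will help to check these conditions. First, suppose that $\Omega$ has a system of blocks whose size is a prime other than $r$, and that $W$ consists of the functions with sum zero on each block. Then $W$ is complemented by the functions constant on blocks, $\dim W\ge|\Omega|/2$, and (ii) holds. For (ii), note that $r$ is odd if the blocks have size $2$.

Secondly, suppose that every irreducible quotient of $W$ is faithful for $F/N$. If $\delta$ is not full, then $\delta(N)$ lies in a maximal submodule $W_1$, and the induced cocycle $F/N\to W/W_1$ is inner by Lemma \ref{basic}(1). At most $|W/W_1|$ of the $|W/W_1|^d$ cocycles $F\to W/W_1$ are inner. So the proportion of non-full cocycles is at most
\begin{equation}\label{nonfull}
\sum_{W_1\text{ maximal in }W}|W/W_1|^{-1}.
\end{equation}

Fix an integer $a=a(p,q)$ with $a\log_pq\ge8$ and $2^{q^a}\ge8m^{m^2}$. Let $F$ act on $\Omega_0=\ZZ/q^a\ZZ$ through an epimorphism onto this group. Let $W_0\le\FF_p^{\Omega_0}$ consist of the functions with sum zero on each coset of the subgroup of order $q$. Then $W_0$ is a direct sum of pairwise non-isomorphic faithful irreducible modules for $\ZZ/q^a\ZZ$. Each has more than $q^a$ elements, hence dimension at least $8$. There are therefore at most $q^a/8$ of them, and \eqref{nonfull} is at most $1/8$. Thus $(\Omega_0,W_0)$ is a $p$-stage.

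Given an $r$-stage $(\Omega,W)$ and $\delta\in Z$, let $F$ act on $\Omega_\delta=\Omega\times\FF_r$ by
\[
g(\omega,b)=(g\omega,\ b+\delta(g)(g\omega)).
\]
Let $s$ be the other prime in $\{p,q\}$. Let $W_\delta\le\FF_s^{\Omega_\delta}$ consist of the functions with sum zero on each fibre $\{\omega\}\times\FF_r$.

\begin{lemma}\label{child}
If $|\Omega|\ge q^a$ and $\delta$ is full, then $(\Omega_\delta,W_\delta)$ is an $s$-stage.
\end{lemma}

\begin{proof}
By (ii) and fullness, $N$ is transitive on each fibre, so $F$ is transitive on $\Omega_\delta$. The group $\bar F$ induced on $\Omega_\delta$ is an extension of $W$ by $F/N$, so it is a soluble $\{p,q\}$-group.

Let $\zeta$ be a primitive $r$-th root of unity in $\overline{\FF}_s$. Over $\overline{\FF}_s$, the module $W_\delta$ is the direct sum of the submodules
\[
T_j=\{f\mid f(\omega,b)=\zeta^{jb}f(\omega,0)\text{ for all }\omega,b\},\qquad 1\le j\le r-1.
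\]
Each $T_j$ is a direct sum of lines indexed by $\Omega$, which $F$ permutes as it permutes $\Omega$. An element $g\in N$ acts on the line indexed by $\omega$ as the scalar $\zeta^{-j\delta(g)(\omega)}$. These characters of $N$ are pairwise distinct, by (ii) and fullness. Hence $T_j$ is irreducible, and the same description shows that it is faithful for $\bar F$.

It follows that $W_\delta$ is semisimple, and that each of its irreducible quotients is faithful for $\bar F$ and has dimension at least $|\Omega|$. Moreover $|\End_F(W_\delta)|\le s^{(r-1)^2}\le m^{m^2}$. This also bounds the number of maximal submodules, since each is the kernel of an endomorphism. So \eqref{nonfull} is at most $m^{m^2}2^{-|\Omega|}\le1/8$. The two observations above complete the proof.
\end{proof}

The next lemma is the usual random construction of a good linear code.

\begin{lemma}\label{code}
For each $r$-stage $(\Omega,W)$ there is a list of $32md|\Omega|$ full cocycles such that every non-zero linear functional on $Z$ is non-zero on at least a quarter of the list. In particular, the list spans $Z$.
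\end{lemma}

\begin{proof}
Choose the entries independently and uniformly among the full cocycles. By (iii), a given non-zero functional is non-zero on a given entry with probability at least $3/8$. By Hoeffding's inequality, it is non-zero on fewer than a quarter of the entries with probability at most $\exp(-md|\Omega|)$. The number of functionals is at most $r^{d|\Omega|}<\exp(md|\Omega|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Form a rooted tree of stages of depth $l$. The root is $(\Omega_0,W_0)$, and the children of $(\Omega,W)$ are the stages $(\Omega_\delta,W_\delta)$, where $\delta$ runs over a list given by Lemma \ref{code}. Let $G$ be the permutation group induced by $F$ on the disjoint union of the sets at depth $l$. It is a $d$-generated soluble $\{p,q\}$-group. Its degree is at most
\[
\Delta=(32md\,q^am^l)^l\,q^am^l.
\]
Since $|G|\le\Delta!\le2^{\Delta^2}$, the bound on $|G|$ follows.

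Suppose that the images of $x_1,\dots,x_t\in F$ invariably generate $G$. For an $F$-set $\Omega$, let $\kappa(\Omega)$ be the total number of cycles of $x_1,\dots,x_t$ on $\Omega$, including fixed points, divided by $|\Omega|$. Since $\kappa(\Omega_0)\le t$ and $\kappa$ is non-negative, it suffices to show that every $r$-stage $(\Omega,W)$ of depth less than $l$ has a child with
\begin{equation}\label{drop}
\kappa(\Omega_\delta)\le\kappa(\Omega)-\frac{d-1}{16}.
\end{equation}

The actions on $\Omega$ and on its children factor through $G$. Hence so do the cocycles in the list and, as these span $Z$, all elements of $Z$. For each $i$ and each cycle $\gamma$ of $x_i$ on $\Omega$, consider the functional on $Z$ given by
\[
\phi_{i,\gamma}(\delta)=\sum_{\omega\in\gamma}\delta(x_i)(\omega).
\]
Suppose that all of these vanish at $\delta$. Then $\delta(x_i)\in(x_i-1)\FF_r^\Omega$ for each $i$. Since $W$ is a direct summand, $\delta(x_i)\in(x_i-1)W$. Proposition \ref{crit}, applied to each summand in a decomposition of $W$ into irreducible modules, shows that $\delta$ is inner.

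Thus the common kernel of the $\phi_{i,\gamma}$ has codimension at least $(d-1)\dim W$. So $\phi_{i,\gamma}\ne0$ for at least $(d-1)|\Omega|/2$ pairs $(i,\gamma)$. By averaging, some $\delta$ in the list satisfies $\phi_{i,\gamma}(\delta)\ne0$ for at least $(d-1)|\Omega|/8$ pairs. On $\gamma\times\FF_r$, the element $x_i$ has one cycle if $\phi_{i,\gamma}(\delta)\ne0$, and $r$ cycles otherwise. Therefore
\[
\kappa(\Omega)-\kappa(\Omega_\delta)\ge\frac{r-1}{r|\Omega|}\cdot\frac{(d-1)|\Omega|}{8},
\]
which gives \eqref{drop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A finitely generated pro-$p$ group is FIG because its Frattini subgroup is open \cite[Section 4]{ig-infinite}. If $\mathcal C$ does not consist of $p$-groups for a single prime, then it contains groups of two prime orders $p\ne q$, and hence all finite soluble $\{p,q\}$-groups. The groups of Theorem \ref{lower} are then quotients of the free pro-$\mathcal C$ group of rank $d$, and $d_I$ is unbounded on them.
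\end{proof}

\section{Proof of Theorem \ref{growth}}\label{upper}

Throughout this section $G$ is a $d$-generated soluble group of order at most $n$, where $d\ge2$ and $n\ge2^d$. Put
\[
D=\log n,\qquad\lambda=\log D\ge\log d\ge1,\qquad k=\lceil7\lambda^2\rceil.
\]
Let $\cV$ be a set of representatives for the irreducible modules $V$ with $H^1(G,V)\ne0$. By Lemma \ref{basic}(3), $\dim V\le\log|V|\le D$ for $V\in\cV$.

We shall enlarge a set $X$ until all the spaces $K_X(V)$ vanish. We first make all these spaces small. We then dispose of the modules on which $G$ induces a group of small Fitting height. The other modules are treated in large batches, with a single element for each batch.

\begin{lemma}\label{layer}
Let $X\subseteq G$, let $\cU\subseteq\cV$, and let $N\trianglelefteq G$ centralize every $V\in\cU$. Suppose that $m$ is a positive integer with $u_X(V)\le m\,r_G(V)$ for all $V\in\cU$; this always holds for $m=d$. Then there is $Y\subseteq N$ with $|Y|\le m$ such that, for $V\in\cU$, every class in $K_{X\cup Y}(V)$ vanishes on $N$.
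\end{lemma}

\begin{proof}
The value $m=d$ is allowed because a cocycle is determined by its values on $d$ generators. For each $V\in\cU$, choose classes $\delta_{V,j}\in K_X(V)$ whose restrictions form a basis of the restriction of $K_X(V)$ to $N$. There are at most $\dim_{E_V}V^m$ of them. By Lemma \ref{basic}(2) we can choose $y_1,\dots,y_m\in N$ such that, for every $V$, the vectors $(\delta_{V,j}(y_1),\dots,\delta_{V,j}(y_m))\in V^m$ are independent. Put $Y=\{y_1,\dots,y_m\}$. A class in $K_{X\cup Y}(V)$ vanishes on $Y$, since $Y$ centralizes $V$. It therefore vanishes on $N$.
\end{proof}

\begin{lemma}\label{heavy}
For each integer $M\ge6$ there is $X\subseteq G$ such that $u_X(V)\le M$ for all $V\in\cV$ and $|X|\le d(1+\lambda/\log(M/3))$.
\end{lemma}

\begin{proof}
Given $X$, let $\cU=\{V\in\cV\mid u_X(V)>M\}$ and
\[
w(X)=\sum_{V\in\cU}u_X(V)\log|V|.
\]
Put $N=\bigcap_{V\in\cU}C_G(V)$. By Proposition \ref{classical}(1),
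\[
\log|G/N|\le3\sum_{V\in\cU}\log|V|\le\frac{3w(X)}{M}.
\]
Take $Y$ as in Lemma \ref{layer}, with $m=d$. For $V\in\cU$, the space $K_{X\cup Y}(V)$ comes from $H^1(G/N,V)$, and no $V\notin\cU$ contributes to $w(X\cup Y)$. Lemma \ref{basic}(3), applied to $G/N$, gives $w(X\cup Y)\le3w(X)/M$.

We have $w(\emptyset)\le D$. So after $1+\lfloor\lambda/\log(M/3)\rfloor$ such steps $w<1$, which means that $\cU$ is empty.
\end{proof}

\begin{lemma}\label{shallow}
Suppose that $u_X(V)\le M$ for all $V\in\cV$, and let $j\ge0$. There is $Y\subseteq G$ with $|Y|\le\min(d,M)$ such that $K_{X\cup Y}(V)=0$ whenever $h(G/C_G(V))=j$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{layer} to these modules, taking for $N$ the smallest normal subgroup with $h(G/N)\le j$. A non-inner cocycle with values in such a module $V$ cannot vanish on $N$. Indeed its affine action induces the group $V\rtimes G/C_G(V)$, which has Fitting height $j+1$.
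\end{proof}

For an integer $\rho\ge2$, call $V\in\cV$ \emph{$\rho$-wide} if $G/C_G(V)$ has an elementary abelian normal subgroup of rank at least $\rho$.

\begin{lemma}\label{narrow}
If $V\in\cV$ is not $\rho$-wide, then $h(G/C_G(V))=O(\log(\rho\lambda))$.
\end{lemma}

\begin{proof}
Let $H=G/C_G(V)$, and let $q$ be a prime dividing $|\fit(H)|$. Then $q$ is not the characteristic of $V$. Let $K=K_q$ be a subgroup of $O_q(H)$ as in Proposition \ref{classical}(4). Since $K\trianglelefteq H$, the centre $Z(K)$ has rank less than $\rho$.

Over the algebraic closure, we can thus select fewer than $\rho$ irreducible constituents of $V|_K$ whose sum is faithful for the socle of $Z(K)$, and hence for $K$. A group of class at most $2$ with a faithful absolutely irreducible representation of degree $e$ has centre of index $e^2$. Here $e\le D$, so $|K:Z(K)|\le D^{2\rho}$. Consequently $K/\frat(K)$ has dimension at most $3\rho\lambda$.

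Let $H_0$ be the intersection of the centralizers in $H$ of all the groups $K_q/\frat(K_q)$. By Proposition \ref{classical}(2), $h(H/H_0)=O(\log(\rho\lambda))$. A $q'$-element of $H_0$ centralizes $K_q$, and therefore centralizes $O_q(H)$. So $H_0$ induces a nilpotent group on $\fit(H)$. Since $C_H(\fit(H))$ is abelian, $h(H_0)\le2$.
\end{proof}

For $y\in G$ and $W\in\cV$ put $\rk_W(y)=\dim(y-1)W/\dim W$. This function is invariant under conjugation, and $\rk_W(xy)\le\rk_W(x)+\rk_W(y)$. The next lemma is the main point. It produces elements that are detected by a given cocycle but act with small rank on all the modules at once.

\begin{lemma}\label{sparse}
Let $V\in\cV$ be $\rho$-wide. Then $r_G(V)\ge\rho$. Moreover, if $N\trianglelefteq G$ centralizes $V$ and $\varphi:N\to V$ is a surjective $G$-homomorphism, then there is $y\in N$ such that
\[
\varphi(y)\ne0\qquad\text{and}\qquad\rk_W(y)\le\frac{(k+1)^2}{\rho}\quad\text{for all }W\in\cV.
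\]
\end{lemma}

\begin{proof}
Let $p$ be the characteristic of $V$, let $H=G/C_G(V)$, and let $B\trianglelefteq H$ be an elementary abelian $q$-group of rank at least $\rho$. Then $q\ne p$ and $C_V(B)=0$. By Clifford's theorem, the kernels of $B$ on the homogeneous components of $V|_B$ are conjugate subgroups of index $q$ with trivial intersection. So there are at least $\rho$ components, and $r_G(V)\ge\rho$. Let $B_0$ be one of these kernels.

Let $Q$ be a Sylow $p$-subgroup of $N$, so that $\varphi(Q)=V$. By the Frattini argument, $L=N_G(Q)$ maps onto $H$. Let $A$ be a Sylow $q$-subgroup of the preimage of $B$ in $L$. Then $A$ maps onto $B$ and, by the Frattini argument again, $T=N_L(A)$ maps onto $H$. For $\psi\in\Hom(A,\FF_q)$ put
\[
Y_\psi=[C_Q(\ker\psi),A].
\]
The group $T$ acts on $\Hom(A,\FF_q)$, and $t^{-1}Y_\psi t=Y_{\psi^t}$ for $t\in T$.

Choose $\chi\in\Hom(A,\FF_q)$ whose kernel is the preimage of $B_0$. Its $T$-orbit spans a space of dimension at least $\rho$. By coprime action, $\varphi(Y_\chi)=[C_V(B_0),B]\ne0$. Choose $y\in Y_\chi$ with $\varphi(y)\ne0$.

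\smallskip
\emph{Claim. If $U\le G$ and $|G:U|\le2^k$, then the proportion of $g\in G$ with $g^{-1}yg\notin U'$ is at most $(k+1)^2/\rho$.}
\smallskip

Put $S=A\cap U$ and $R_0=Q\cap U$. Then $|A:S|\le2^k$, $|Q:R_0|\le2^k$, and $S$ normalizes $R_0$. By refining the chain of successive normalizers of $R_0$ in $Q$, we obtain $S$-invariant subgroups
\[
R_0\trianglelefteq R_1\trianglelefteq\dots\trianglelefteq R_e=Q,\qquad e\le k,
\]
such that each $R_i/R_{i-1}$ is an irreducible $S$-module. Call $\psi$ \emph{bad} if $\psi|_S=0$, or if $S\cap\ker\psi=C_S(R_i/R_{i-1})$ for some $i$.

Suppose that $\psi$ is not bad. Then $S_0=S\cap\ker\psi$ has index $q$ in $S$, and $A=S\ker\psi$. Hence $Y_\psi=[C_Q(\ker\psi),S]$, and coprime action gives $Y_\psi=[Y_\psi,S]$. Assume that $Y_\psi\le R_i$ but $Y_\psi\not\le R_{i-1}$, for some $i\ge1$. Then $Y_\psi$ maps onto $R_i/R_{i-1}$, so this factor is centralized by $S_0$ but not by $S$. This makes $\psi$ bad, a contradiction. Thus $Y_\psi\le R_0\le U$, and $Y_\psi=[Y_\psi,S]\le U'$.

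A bad $\psi$ vanishes on one of at most $k+1$ fixed subgroups of $A$: either on $S$, or on a subgroup $C_S(R_i/R_{i-1})$ that has index $q$ in $S$. So the bad elements lie in at most $k+1$ subspaces of $\Hom(A,\FF_q)$, each of dimension at most $k+1$.

Choose $t_1,\dots,t_\rho\in T$ such that $\chi^{t_1},\dots,\chi^{t_\rho}$ are independent. For each $t\in T$, any one of these subspaces contains at most $k+1$ of the elements $\chi^{t_1t},\dots,\chi^{t_\rho t}$. Averaging over $t$, we find that $\chi^t$ is bad for a proportion at most $(k+1)^2/\rho$ of the elements $t\in T$. For all other $t$ we have $t^{-1}yt\in U'$. The Claim follows by applying this to every conjugate of $U$ and averaging.

\smallskip
Now let $W\in\cV$. It is induced from a primitive module $W_1$, of dimension $e$ say, for a subgroup $G_1$ of index $\dim W/e$. The group induced by $G_1$ on $W_1$ lies in a primitive maximal soluble linear group. By Proposition \ref{classical}(3), some $U\le G_1$ acts on $W_1$ as an abelian group and satisfies
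\[
|G:U|\le\frac{\dim W}{e}\,e^{3+4\log e}\le D^{3+4\lambda}\le2^k.
\]
If $g^{-1}yg\in U'$, then $y$ fixes the summand $gW_1$ pointwise. By the Claim, this holds for all but a proportion at most $(k+1)^2/\rho$ of the summands, and the bound on $\rk_W(y)$ follows.
\end{proof}

\begin{lemma}\label{batch}
Let $M\ge6$ be an integer, let $\rho=6M^2(k+1)^2$, and suppose that $u_X(V)\le M$ for all $V\in\cV$. Fix $i\ge0$, and let $\cU$ be the set of $\rho$-wide modules $V$ with $M^i\le\log|V|<M^{i+1}$. Then there is $x\in G$ such that $K_{X\cup\{x\}}(V)=0$ for all $V\in\cU$.
\end{lemma}

\begin{proof}
For $V\in\cU$, let $N_V$ be the smallest normal subgroup of $G$ such that no chief factor of $G/N_V$ is $G$-isomorphic to $V$. It exists by the Jordan--H\"older theorem.

The Fitting subgroup centralizes all chief factors. So, if $V$ occurs as a chief factor of $G/C_G(W)$, then $|G/C_G(V)|<|G/C_G(W)|$. In particular $N_V\le C_G(V)$. List $\cU$ as $V_1,\dots,V_s$, with $|G/C_G(V_a)|$ non-decreasing. If $a<b$, then $V_b$ is neither isomorphic to $V_a$ nor a chief factor of $G/C_G(V_a)$. Hence
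\begin{equation}\label{later}
N_{V_b}\text{ acts trivially in every affine action on }V_a\qquad(a<b).
\end{equation}

Call $y\in G$ \emph{small} if $\rk_W(y)\le1/(6M^2)$ for all $W\in\cV$. We construct $x_0=1$ and $x_b=z_bx_{b-1}$, where $z_b$ is a product of at most $M$ small elements of $N_{V_b}$, in such a way that $K_{X\cup\{x_b\}}(V_b)=0$. By \eqref{later}, $x=x_s$ will then have the required property.

First note that, however the $z_b$ of this form are chosen,
\begin{equation}\label{half}
\rk_W(x_b)\le1/2\qquad\text{for all }W\in\cU\text{ and all }b.
\end{equation}
Indeed $N_V$ centralizes $W$ unless $V$ is a chief factor of $G/C_G(W)$. By Proposition \ref{classical}(1), $\log|G/C_G(W)|<3M^{i+1}$, so this happens for fewer than $3M$ modules $V\in\cU$. Thus fewer than $3M^2$ of the small factors of $x_b$ act non-trivially on $W$, and \eqref{half} follows.

Suppose that $x'=x_{b-1}$ has been constructed, and put $V=V_b$. Let $\delta_1,\dots,\delta_u$ represent a basis of $K_X(V)$, where $u\le M$. We have $H^1(G/N_V,V)=0$ by Lemma \ref{basic}(3), so the restrictions of the $\delta_j$ to $N_V$ are independent. By Lemma \ref{basic}(2), $\delta_j$ maps the normal subgroup
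\[
N_j=\{g\in N_V\mid\delta_l(g)=0\text{ for all }l\ne j\}
\]
onto $V$. By Lemma \ref{sparse}, $\delta_j$ is non-zero on a small element of $N_j$. Its conjugates are also small, and their images span $V$. So the images under $\delta_j$ of the small elements of $N_j$, which include $0=\delta_j(1)$, lie in no coset of a proper $E_V$-subspace.

By \eqref{half}, the codimension of $(x'-1)V$ over $E_V$ is at least $r_G(V)/2\ge\rho/2\ge M$. We can therefore choose small elements $y_j\in N_j$, one after another, so that the vectors $\delta_j(y_j)+\delta_j(x')$, $1\le j\le u$, are independent modulo $(x'-1)V$. Put $z_b=y_1\cdots y_u$. Since $z_b$ centralizes $V$,
\[
(x_b-1)V=(x'-1)V\qquad\text{and}\qquad\delta_j(x_b)=\delta_j(y_j)+\delta_j(x').
\]
Hence $K_{X\cup\{x_b\}}(V)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
For the upper bound, it suffices to prove both $d_I(G)=O(d\lambda/\log d)$ and $d_I(G)=O(d\sqrt\lambda)$.

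First take $M=3\lceil\sqrt d\,\rceil$. The set $X$ of Lemma \ref{heavy} has size at most $d(1+2\lambda/\log d)$. By Proposition \ref{classical}(2), $h(G/C_G(V))=O(\lambda)$ for all $V\in\cV$. So by Lemma \ref{shallow}, a further $O(\lambda\sqrt d)$ elements make all the spaces $K_X(V)$ vanish. Proposition \ref{crit} gives $d_I(G)=O(d\lambda/\log d)$.

Next take $M=3\lceil2^{\sqrt\lambda}\rceil$ and $\rho=6M^2(k+1)^2$. Now Lemma \ref{heavy} gives a set of size at most $d(1+\sqrt\lambda)$. If $V$ is not $\rho$-wide, then $h(G/C_G(V))=O(\sqrt\lambda)$ by Lemma \ref{narrow}. So by Lemma \ref{shallow}, a further $O(d\sqrt\lambda)$ elements deal with all such $V$. Finally $1\le\log|V|\le D\le M^{\sqrt\lambda}$ for $V\in\cV$. Hence at most $1+\sqrt\lambda$ applications of Lemma \ref{batch} deal with the $\rho$-wide modules. Thus $d_I(G)=O(d\sqrt\lambda)$.

For the lower bound, let $p<q$ be the two smallest primes in $\pi$, and take $c=c(p,q)$ from Theorem \ref{lower}. Put $\theta=\lambda/(\sqrt\lambda+\log d)$ and $l=\lfloor\theta/c\rfloor$. Then $l\le\sqrt\lambda$, so $c\,l(l+\log d)\le\lambda$. If $l\ge1$, the group of Theorem \ref{lower} has order at most $n$, and
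\[
f_\pi(d,n)\ge\frac{(d-1)l}{16}\ge\frac{d\theta}{64c}.
\]
If $l=0$, then $\theta<c$. In this case the elementary abelian $p$-group of rank $\min(d,\lfloor\log_pn\rfloor)$ shows that $f_\pi(d,n)\ge d/(2\log p)\ge d\theta/(2c\log p)$.
\end{proof}

\section{Proof of Theorem \ref{abstract}}\label{last}

We use elements of an unrestricted wreath product whose supports have large gaps, a device that goes back to B. H. Neumann and H. Neumann \cite{NN}.

\begin{prop}\label{fixed}
Let $F$ be the free group on $a,b$, and let $X\subseteq F$ be finite. There is a transitive action of $F/F'''$ on an infinite set in which every element of $X$ has a fixed point.
\end{prop}

\begin{proof}
Let $V$ be the space of finitely supported functions $\ZZ\to\FF_3$, with standard basis $(e_i)_{i\in\ZZ}$, and let $P=\{1,2,4,8,\dots\}$. Choose $L\ge1$ bounding the lengths of the words in $X$. Let $V_0$ be the infinite-dimensional subspace of the functions supported on $\{j\in P\mid j>4L\}$.

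Given $c\in V_0$, define permutations $\alpha_j$ of $\FF_3$ by $\alpha_j(z)=c(j)-z$ for $j\in P$, and $\alpha_j(z)=z$ for $j\in\ZZ\setminus P$. Let $F$ act on $V$ by
\[
(a\cdot v)(i)=\alpha_i(v(i)),\qquad(b\cdot v)(i)=v(i-1).
\]
The induced group is a quotient of a subgroup of the unrestricted wreath product of $\mathrm{Sym}(3)$ by $\ZZ$, so $F'''$ acts trivially. The action is affine. Its linear part does not depend on $c$, and its cocycle $\delta_c$ depends linearly on $c$. The element $a_k=b^{-k}ab^k$ acts on the $i$-th coordinate as $\alpha_{i+k}$.

Suppose that $x\in X$ has exponent sum $m\ne0$ in $b$. The linear part of $x$ maps each $e_i$ to $\pm e_{i+m}$, so $(x-1)V$ has finite codimension in $V$. Hence the condition $\delta_c(x)\in(x-1)V$, which says that $x$ has a fixed point, amounts to finitely many homogeneous linear equations in $c$. Choose $c\ne0$ in $V_0$ satisfying these equations for all such $x\in X$.

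Suppose now that $x\in X$ has exponent sum $0$ in $b$. Then $x$ is a word in the $a_k$ with $|k|\le L$. It acts on the $i$-th coordinate as a word in the $\alpha_j$ with $|j-i|\le L$. If $c(j)=0$ for all these $j$, then this word fixes $0$. Otherwise, by the choice of $V_0$, the interval $[i-L,i+L]$ contains exactly one point $j$ of $P$. The word is then a power of the transposition $\alpha_j$, so it has a fixed point in $\FF_3$. The second case occurs for only finitely many $i$, so $x$ has a fixed point in $V$.

It remains to prove transitivity. Choose $j,j'\in P$ with $c(j)\ne0$ and $c(j')=0$. The commutator $[a_j,a_{j'}]$ acts on every coordinate as a translation. It is non-trivial on the coordinate $0$, because $\alpha_j$ and $\alpha_{j'}$ are distinct transpositions. So the vectors $v\in V$ such that translation by $v$ is induced by an element of $F$ form a non-zero submodule $T$.

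For $i\ne i'$ we have $P-i\ne P-i'$, so the linear part of some $a_k$ has opposite signs on $e_i$ and $e_{i'}$. It follows that a non-zero vector of $T$ with minimal support is a multiple of some $e_i$. Applying powers of $b$ gives $T=V$, and the action is transitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Finitely generated metabelian groups are FIG by \cite[Proposition 2.11]{ig-infinite}. If $l\ge3$, then the group in the statement maps onto $F/F'''$, with $F$ as in Proposition \ref{fixed}. By that proposition, for every finite subset of $F/F'''$ there is a proper subgroup, namely a point stabilizer, that meets the conjugacy class of each of its elements. So $F/F'''$ is not FIG, and neither is any group that maps onto it.
\end{proof}

\end{document}
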